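\documentclass{llncs}

\usepackage{amsmath,amssymb,booktabs}

\newcommand{\LTL}{\ensuremath{\mathsf{LTL}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Ont}{\mathcal{O}}
\newcommand{\Dat}{\mathcal{D}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\FO}{\ensuremath{\mathsf{FO}}}
\newcommand{\FOE}{\ensuremath{\mathsf{FO}(<,\equiv)}}
\newcommand{\FOM}{\ensuremath{\mathsf{FO}(<,\mathsf{MOD})}}
\newcommand{\AC}{\ensuremath{\mathrm{AC}^0}}
\newcommand{\ACC}{\ensuremath{\mathrm{ACC}^0}}
\newcommand{\NC}{\ensuremath{\mathrm{NC}^1}}
\newcommand{\Rnext}{{\bigcirc_{\!F}}}
\newcommand{\Lnext}{{\bigcirc_{\!P}}}
\newcommand{\Rbox}{\Box_F}
\newcommand{\Lbox}{\Box_P}
\newcommand{\Rdia}{\Diamond_F}
\newcommand{\Ldia}{\Diamond_P}
\newcommand{\px}{\mathsf{x}}
\newcommand{\py}{\mathsf{y}}
\newcommand{\Sg}{\mathrm{Sg}}

\title{The Data Complexity of Clausal Fragments of LTL}
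\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We determine which forms of clauses guarantee that queries mediated by temporal ontologies over $(\Z,<)$ are first-order rewritable. The classification covers all constraint languages with equality and constants over finite sets of values, predicates of any arity, atomic queries and unions of conjunctive queries. Its criterion is absorption: when it holds, every query is rewritable into \FOE, and when it fails, some propositional query is \NC-complete. For complete data we obtain a trichotomy between \AC, \ACC{} and \NC. For near-unanimity languages we also obtain polynomial-size rewritings of next-time ontologies, and rewritings in any number of temporal dimensions.
\end{abstract}

\section{Introduction}

We study queries mediated by ontologies in clausal fragments of the linear temporal logic \LTL{} over $(\Z,<)$. Such a query can be handed to a database system if it is rewritable into a first-order query over the data alone. We ask which forms of clauses guarantee a rewriting.

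Artale, Kontchakov, Ryzhikov and Zakharyaschev~\cite{AKRZ13} introduced the \textit{bool}, \textit{horn}, \textit{krom} and \textit{core} fragments and classified their satisfiability problems, with temporal ontology-based data access as an intended application. Artale \emph{et al.}~\cite{AIJ21} then investigated rewritability into \FOE, first-order logic with order and congruence predicates. For propositional ontologies, they showed that atomic queries are rewritable in the Krom case and can be \NC-hard in the Horn case. Positive queries are rewritable in the core case and can be \NC-hard in the Krom case. Results of this kind were lifted to temporal \textsl{DL-Lite} in~\cite{JAIR22}. Kurucz \emph{et al.}~\cite{KRSZ23} studied how hard it is to decide whether one given query is rewritable. Bienvenu \emph{et al.}~\cite{BCLW14} related individual atemporal queries to constraint satisfaction, and Chen~\cite{Chen05} identified tractable classes of periodic constraints. As far as we know, the forms of clauses that guarantee rewritability have not been characterised.

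In this paper, a form of clause is any relation on a finite set $A$ of \emph{values}, $|A|\ge 2$. A \emph{constraint language} $\Gamma$ is a finite or infinite set of such relations, which we always assume to contain equality and the singletons $\{a\}$. A \emph{predicate} $P$ has an arity $\ge 0$ and takes a value in $A$ on each tuple of individuals at each moment of time. \emph{Terms} and \emph{constraints} are defined by
\begin{equation*}
\lambda \ ::=\ P(\bar x) \ \mid\ \Rnext\lambda \ \mid\ \Lnext\lambda, \qquad\qquad
\alpha \ ::=\ \forall \bar x\, R(\lambda_1,\dots,\lambda_r),
\end{equation*}
where $R\in\Gamma$ and $\alpha$ has no free variables. A \emph{$\Gamma$-ontology} is a formula of the form
\begin{equation}\label{eq:grammar}
\varphi \ ::=\ \alpha \ \mid\ \varphi\land\varphi \ \mid\ \mu \ \mid\ \mu\lor\varphi, \qquad
\mu \ ::=\ \Rbox\varphi \ \mid\ \Lbox\varphi \ \mid\ \Rdia\varphi \ \mid\ \Ldia\varphi,
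\end{equation}
which is required to hold at all moments. It is \emph{basic} if it is a conjunction of constraints, and \emph{propositional} if all of its predicates are nullary.

The format of the data is given by a set $\UU\subseteq\Gamma$ of non-empty unary relations: a \emph{fact} $U(P(\bar a),t)$, with $U\in\UU$, says that the value of $P(\bar a)$ at $t$ lies in $U$. The usual positive facts correspond to $A=\{0,1\}$ and $\UU=\{\{1\}\}$.

A \emph{polymorphism} of a set of relations is an operation on $A$ that preserves each of them when applied coordinatewise. All our polymorphisms preserve the singletons, and so are idempotent. An operation $f$ of arity $k+1\ge 2$ \emph{witnesses absorption} for $U\subseteq A$ if
\begin{equation*}
f(a_0,\dots,a_k)\in U \quad\text{whenever at most one of the $a_i$ is outside $U$}
\end{equation*}
(see~\cite{BK12}). We call $\UU$ \emph{absorbing for} $\Gamma$ if every finite part of $\Gamma$ has a polymorphism that witnesses absorption for all $U\in\UU$. For finite $\Gamma$ this is decidable~\cite{BB17}. An operation that witnesses absorption for all the singletons is a \emph{near-unanimity operation}. For example, the median is a near-unanimity polymorphism of the relations $x-y\le c$ on $\{1,\dots,m\}$. Finally, $\Gamma^\neg$ denotes $\Gamma$ extended with the \emph{negative relations} $A^r\setminus(U_1\times\dots\times U_r)$, for $U_i\in\UU$.

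Our main result (Theorems~\ref{thm:upper} and~\ref{thm:lower}) is that
\begin{itemize}
\item all atomic queries mediated by $\Gamma$-ontologies are \FOE-rewritable iff $\UU$ is absorbing for $\Gamma$;
\item all unions of conjunctive queries (UCQs) mediated by $\Gamma$-ontologies are \FOE-rewritable iff $\UU$ is absorbing for $\Gamma^\neg$.
\end{itemize}
In either case, if the condition fails then some query with a basic propositional ontology is \NC-complete for data complexity. Such a query has no first-order rewriting, whatever numerical predicates are allowed. Table~\ref{tab:results} shows the outcome for the Boolean languages.

\begin{table}[t]
\centering\renewcommand{\arraystretch}{1.3}\tabcolsep=4pt
\begin{tabular}{lcccc}\toprule
data & \multicolumn{2}{c}{positive facts} & both signs & complete\\
query & atomic & UCQ & atomic & consistency\\\midrule
\textit{core} and negative clauses & \FO & \FO & \FO & \FO\\
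\textit{krom} & \FO & \NC & \FO & \FO\\
dual \textit{horn} & \FO & \NC & \NC & \NC\\
affine & \NC & \NC & \NC & \ACC\\
\textit{horn}, \textit{bool} & \NC & \NC & \NC & \NC\\\midrule
arbitrary $\Gamma$ & \multicolumn{3}{c}{Th.~\ref{thm:upper} and~\ref{thm:lower}} & Th.~\ref{thm:complete}\\\bottomrule
\end{tabular}\\[6pt]
\caption{\FO{} means that all queries are \FOE-rewritable, and \NC{} that some propositional query is \NC-complete. The last column is for propositional ontologies; its entry \ACC{} cannot be improved to \AC.}\label{tab:results}
\end{table}

Note that the criterion depends on the data as well as on the clauses. With positive facts, the dual Horn clauses $p\to q_1\lor\dots\lor q_m$ give a rewritable fragment that lies outside Krom, and rewritability is lost as soon as negative facts are allowed. Linear equations are \NC-hard when facts may be missing, but drop to \ACC{} when the data is complete.

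We use four techniques. In Section~\ref{sec:upper}, we guess boundedly many moments at which the $\Box$- and $\Diamond$-formulas change, after which absorption lets us check the facts $k$ at a time. In Section~\ref{sec:lower}, we turn any failure of absorption into a switch operated by the data; this relies on a theorem of Barto and Bul\'{\i}n~\cite{BB17}. In Section~\ref{sec:complete}, we classify complete data by analysing the groups in syntactic monoids. In Section~\ref{sec:trees}, we extend the method of paths and arithmetic progressions of~\cite{AKRZ13} from binary clauses to all near-unanimity languages and all dimensions.

\section{Ontologies, Queries and Schedules}\label{sec:schedules}

An \emph{interpretation} $\M$ has a non-empty domain and gives a value $P^\M(\bar a,t)\in A$ for each predicate $P$, tuple $\bar a$ and $t\in\Z$. The terms $\Rnext\lambda$ and $\Lnext\lambda$ take the value of $\lambda$ at the next and the previous moment. The operators $\Box$ and $\Diamond$ are strict. Ontologies contain neither individual constants nor equality between individuals: the equality in $\Gamma$ compares values.

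Grammar~\eqref{eq:grammar} covers the clauses of~\cite{AKRZ13}, whose literals may contain boxes. Indeed, a literal $\Rbox p$ can be replaced with a fresh predicate $q$ defined by
\begin{equation*}
\bigl(\Rbox(p=1)\lor q=0\bigr)\ \land\ \bigl(\Rdia(p=0)\lor q=1\bigr),
\end{equation*}
and similarly for $\Lbox p$ and nested literals.

A \emph{data instance} $\Dat$ is a finite non-empty set of facts with timestamps in $\N$, over the predicates of the ontology and the query. Its largest timestamp is denoted by $\ell$. An \emph{atomic query} has the form $B(P(\bar x),t)$, for any $B\subseteq A$. A \emph{UCQ} is a disjunction of existentially quantified conjunctions of atoms $t<t'$ and $U(P(\bar x),t)$ with $U\in\UU$. Its quantifiers range over the whole domain and over $\Z$.

A tuple $(\bar a,\bar n)$ of individuals from $\Dat$ and moments from $[0,\ell]$ is a \emph{certain answer} to $(\Ont,q)$ if $q(\bar a,\bar n)$ holds in all models of $\Ont$ and $\Dat$. Inconsistency is the special case of an atomic query with $B=\emptyset$.

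Following~\cite{AIJ21,JAIR22}, we view $\Dat$ as a two-sorted structure on its individuals and on $[0,\ell]$, with equality, $<$ and the predicates $t\equiv r \pmod m$. An \emph{\FOE-rewriting} is a first-order formula that defines the certain answers in every such structure. Rewritability implies membership in \AC{} for data complexity. Hardness is understood under \AC{} reductions.

Operations on $A$ act pointwise on interpretations with a common domain. The models of a basic ontology are closed under polymorphisms, but $\Diamond$ and $\lor$ destroy this property. We restore it by fixing the moments at which they are used, much as in the description of models in~\cite{AKRZ13}.

Call the subformulas of $\Ont$ of the form $\mu$ \emph{modal}. For a set $T$ of modal subformulas, define $\psi^T$ by taking $\alpha^T=\alpha$, $(\psi\land\chi)^T=\psi^T\land\chi^T$ and
\begin{equation*}
\mu^T=\begin{cases}\top,&\mu\in T,\\ \bot,&\mu\notin T,\end{cases}
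\qquad\quad
(\mu\lor\psi)^T=\begin{cases}\top,&\mu\in T,\\ \psi^T,&\mu\notin T.\end{cases}
\end{equation*}
Thus $\psi^T$ is a conjunction of constraints, $\top$ and $\bot$. A \emph{schedule} is a sequence $\sigma=(T_t,H_t)_{t\in\Z}$ of pairs of sets of modal subformulas. We say that $\M$ \emph{follows} $\sigma$ if the following conditions, and their mirror images for the past, hold for all $t$:
\begin{description}
\item[(S$_1$)] $\M,t\models\Ont^{T_t}$;
\item[(S$_2$)] if $\Rbox\psi\in T_t$ then $\M,s\models\psi^{T_s}$ for all $s>t$;
\item[(S$_3$)] if $\Rdia\psi\in T_t$ then $\Rdia\psi\in H_s$ for some $s>t$;
\item[(S$_4$)] if $\Rdia\psi\in H_t$ then $\M,t\models\psi^{T_t}$.
\end{description}
A schedule is \emph{sparse} (for $\ell$) if $\sigma_t\ne\sigma_{t+1}$ for at most $3|\Ont|$ moments $t\in[0,\ell)$.

\begin{lemma}[schedules]\label{lem:schedules}
For any $\ell$, an interpretation is a model of $\Ont$ iff it follows a sparse schedule. The interpretations with a given domain that follow a given schedule are closed under the polymorphisms of the relations in $\Ont$.
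\end{lemma}
\begin{proof}
Suppose $\M$ follows $\sigma$. By induction on $\psi$, using (S$_2$)--(S$_4$) for the modal subformulas, $\M,t\models\psi^{T_t}$ implies $\M,t\models\psi$. So $\M$ is a model by (S$_1$).

Conversely, given a model, let $T_t$ consist of the modal subformulas true at $t$. Then $\psi^{T_t}$ and $\psi$ agree at $t$, and each modal subformula changes its truth value at most once along $\Z$. Consider $\Rdia\psi$. If there is a last moment $s$ at which $\psi$ holds, put $\Rdia\psi$ in $H_s$ only. Otherwise, put it in $H_s$ for all $s>\ell$ at which $\psi$ holds. Treat $\Ldia\psi$ symmetrically. Now (S$_1$)--(S$_4$) hold, and each modal subformula causes at most three changes in $[0,\ell]$.

Finally, once $\sigma$ is fixed, the conditions only require certain constraints to hold at certain moments. Polymorphisms preserve this.\qed
\end{proof}

The restrictions of a schedule to $t<0$ and $t>\ell$ are its \emph{tails}. We use the following standard consequence of B\"uchi's theorem and the composition method; see~\cite{Thomas97,Shelah75}.
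\begin{description}
\item[(T)] Take finitely many monadic second-order (MSO) formulas over $(\Z,<)$ whose parameters are a schedule and a labelling of $[0,\ell]$ by a finite alphabet. One can compute finitely many pairs of ultimately periodic \emph{standard tails} such that any pair of tails can be replaced with a standard one without affecting the truth of any of the formulas, whatever the part on $[0,\ell]$. For fixed standard tails, each formula defines a regular language of such parts.
\end{description}

\section{Absorption and First-Order Rewritings}\label{sec:upper}

The use of absorption rests on a Helly property, which is familiar from the work of Baker and Pixley~\cite{BP75} and of Barto and Kazda~\cite{BKa16}.

\begin{lemma}[$k$ facts suffice]\label{lem:helly}
Let $f$, of arity $k+1$, witness absorption for all $U\in\UU$, and let $\mathcal K$ be a set of interpretations with a common domain that is closed under $f$. If every set of at most $k$ facts from $\Dat$ is satisfied in some member of $\mathcal K$, then so is $\Dat$.
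\end{lemma}
\begin{proof}
We use induction on $|\Dat|$. If $|\Dat|>k$, choose $k+1$ distinct facts and, for each of them, an $\M_i\in\mathcal K$ satisfying all the other facts of $\Dat$. Every fact fails in at most one $\M_i$, and so holds in $f(\M_0,\dots,\M_k)$.\qed
\end{proof}

\begin{theorem}\label{thm:upper}
Let $\Ont$ be a $\Gamma$-ontology. If $\UU$ is absorbing for $\Gamma$, then $(\Ont,q)$ is \FOE-rewritable for every atomic query $q$. If $\UU$ is absorbing for $\Gamma^\neg$, then the same holds for every UCQ $q$. The rewritings can be constructed effectively.
\end{theorem}
\begin{proof}
Take the relations of $\Ont$ and the singletons. If $q$ is a UCQ, add the negative relation formed from the $U$-atoms of each disjunct. Let $f$, of arity $k+1$, be a polymorphism of these relations that witnesses absorption for all $U\in\UU$. It can be found by search.

The failure of $q(\bar a,\bar n)$ is a finite disjunction of conditions $\kappa$, each preserved by $f$. For $q=B(P(\bar x),t)$, these are the conditions `$P(\bar a)$ has the value $b$ at $n$', for $b\notin B$. For a UCQ, there is one condition. It says that, for each disjunct and each assignment satisfying its order atoms, the values in its $U$-atoms form a tuple of the corresponding negative relation.

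We claim that $(\bar a,\bar n)$ is \emph{not} a certain answer iff there are a condition $\kappa$ and a sparse schedule $\sigma$ such that
\begin{description}
\item[(R)] for every $\Dat'\subseteq\Dat$ with $|\Dat'|\le k$, some interpretation with domain $I'$ follows $\sigma$ and satisfies $\kappa$ and $\Dat'$.
\end{description}
Here $I'$ consists of the individuals in $\Dat'$ and $\bar a$, or of one arbitrary element if there are none.

$(\Rightarrow)$ By Lemma~\ref{lem:schedules}, a countermodel follows a sparse schedule. All the conditions involved are universal over individuals, so they hold in its restriction to $I'$.

$(\Leftarrow)$ Let $I$ be a non-empty set containing the individuals of $\Dat$. Given $\Dat'$ and an interpretation $\M'$ as in (R), take a map $h\colon I\to I'$ that fixes the individuals in $\Dat'$ and $\bar a$, and set $P^\M(\bar b,t)=P^{\M'}(h(\bar b),t)$. Since neither $\Ont$ nor $q$ compares individuals, $\M$ follows $\sigma$ and satisfies $\kappa$ and $\Dat'$. The interpretations over $I$ that follow $\sigma$ and satisfy $\kappa$ are closed under $f$. By Lemma~\ref{lem:helly}, one of them satisfies $\Dat$, and by Lemma~\ref{lem:schedules} it is a countermodel.

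It remains to express the claim in \FOE. If we ignore timestamps and rename individuals, there are only finitely many \emph{shapes} of pairs $(\Dat',\bar a)$. For each shape, an interpretation over $I'$ is a fixed finite tuple of subsets of $\Z$. So the requirement in (R) is an MSO formula whose parameters are $\sigma$, $\bar n$ and the timestamps of $\Dat'$. Apply (T) to all these formulas together. We may then assume that $\sigma$ has standard tails, and each requirement becomes membership of a word on $[0,\ell]$ in a regular language.

This word is constant between boundedly many special moments: $0$, $\ell$, the changes of $\sigma$, the moments $\bar n$ and the timestamps of $\Dat'$. Given the letters used, its membership depends only on the order of the special moments and on their distances, up to a threshold and modulo a period. Such conditions are expressible in \FOE.

The required formula is a disjunction over $\kappa$, the standard tails and the sequence of letters of $\sigma$ on $[0,\ell]$. Each disjunct quantifies existentially over the changes of $\sigma$ and universally over at most $k$ facts, whose shape it determines by equality tests. The negation of this formula is the rewriting.\qed
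\end{proof}

\section{Switches and Permutations}\label{sec:lower}

In this section, we prove the converse of Theorem~\ref{thm:upper}. Fix a finite language $\Gamma_0$. Let $F$ be the set of its binary polymorphisms, and let $\px,\py\in F$ be the two projections. Polymorphisms act on $F$ by composition. We write $\Sg(a,b)=\{h(a,b)\mid h\in F\}$ for the subalgebra generated by $a,b\in F$.

The table of an $m$-ary operation can be stored in $|A|^m$ nullary predicates. A finite conjunction of constraints then says that the operation is a polymorphism: for each $R\in\Gamma_0$ and any $m$ tuples of $R$, the resulting tuple is in $R$. A \emph{wire} is a tuple of predicates constrained in this way to store an element of $F$.

A \emph{switch} between wires $W$ and $W'$ is a conjunction of constraints without temporal operators, on $W$, $W'$ and some fresh predicates. It comes with two sets of facts about the fresh predicates, called \emph{closing} and \emph{opening}. For some equivalence relation $\sim$ on $F$ with $\px\not\sim\py$, we require that
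\begin{description}
\item[(W$_1$)] the closing facts imply $W\sim W'$;
\item[(W$_2$)] the closing facts are consistent with $W=W'=\px$ and with $W=W'=\py$;
\item[(W$_3$)] the opening facts are consistent with any $W,W'\in\{\px,\py\}$.
\end{description}

\begin{lemma}[permutations]\label{lem:perm}
If there is a switch, then consistency is \NC-complete for some basic propositional $\Gamma_0$-ontology. This holds for data instances that open or close each switch at each moment of $[0,\ell]$ and contain no other facts.
\end{lemma}
\begin{proof}
For a propositional ontology, the consistent instances form an MSO-definable, hence regular, language. So the problem is in \NC.

By Barrington's theorem~\cite{Barrington89}, it is \NC-hard to decide whether a sequence $\pi_0,\dots,\pi_{\ell-1}$ of permutations of $\{1,\dots,5\}$, applied in this order, takes $1$ to $1$. Take wires $W_1,\dots,W_5$, and wires $X$ and $Y$ fixed to $\px$ and $\py$ by the singletons. For each $j$, take a wire $W_j'$ with $W_j'=\Rnext W_j$. Place a switch between $W_i$ and $W_j'$, for all $i,j$, and between each $W_i$ and each of $X$ and $Y$.

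The data closes the switches between $W_i$ and $W'_{\pi_t(i)}$ at each $t<\ell$, between $W_1$ and $X$ at $0$, and between $W_2,\dots,W_5$ and $Y$ at $\ell$. It opens all the others.

If the permutations take $1$ to $j\ne1$, then (W$_1$) gives $\px\sim\py$ in any model, so there is no model. Otherwise, give the value $\px$ to the wires along the trajectory of $1$ from moment $0$ to moment $\ell$, and the value $\py$ to the $W_i$ everywhere else. Each closed switch joins equal values. By (W$_2$) and (W$_3$), this assignment extends to a model.\qed
\end{proof}

Now let $U\in\Gamma_0$ be unary. The \emph{edge} of a ternary polymorphism $d$ is the pair $\bigl(d(\px,\px,\py),d(\px,\py,\py)\bigr)\in F^2$. Call $d$ and its edge \emph{good} if $d(U,A,U)\subseteq U$. We need the theorem of Barto and Bul\'{\i}n~\cite{BB17} that J\'onsson absorption implies absorption for finitely related algebras. In our notation, it reads as follows.
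\begin{description}
\item[(BB)] If a directed path of good edges leads from $\px$ to $\py$, then some polymorphism of $\Gamma_0$ witnesses absorption for $U$.
\end{description}
The next lemma is the finite case of a result of Kazda \emph{et al.}~\cite{KKMM18}. We include a short proof.

\begin{lemma}[directions]\label{lem:directions}
If $\px$ and $\py$ are connected by good edges when directions are ignored, then a directed path of good edges leads from $\px$ to $\py$.
\end{lemma}
\begin{proof}
Let $E$ be the transitive closure of the set of good edges, and $G$ that of the set of all edges. Both sets of edges are preserved by polymorphisms. They are reflexive, because $d(u,v,w)=h(u,w)$ is good for every $h\in F$. Moreover, $d(d_1,d_2,d_3)$ is good whenever $d$, $d_1$ and $d_3$ are. By padding paths to equal length, we see that $E\subseteq G$ are preorders preserved by polymorphisms, and that
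\begin{equation}\label{eq:middle}
d(E,G,E)\subseteq E \quad\text{for every good } d.
\end{equation}
The second projection has the edge $(\px,\py)$, so it suffices to show that $G\subseteq E$.

Suppose not, and take $(a,b)\in G\setminus E$ with $B=\Sg(a,b)$ of the least size. By idempotence, $a\mathrel{G}c\mathrel{G}b$ for all $c\in B$. Let $d$ be good, $u=d(a,a,b)$ and $v=d(a,b,b)$. We claim that $a\mathrel{E}u$ iff $a\mathrel{E}v$. Substituting $a,b$ for $\px,\py$ along the given undirected path will then yield $a\mathrel{E}b$, a contradiction.

By~\eqref{eq:middle}, we have $u\mathrel{E}v$, which gives one direction. Suppose $a\mathrel{E}v$. Then $(v,b)\in G\setminus E$, so $\Sg(v,b)=B$ by minimality. Hence $v\mathrel{G}a$, and so $u\mathrel{G}a$. If $b\mathrel{G}a$, then~\eqref{eq:middle} gives $v\mathrel{E}u$, whence $a\mathrel{E}u$. Otherwise, $\{c\in B\mid c\mathrel{G}a\}$ is a proper subalgebra of $B$ containing $a$ and $u$, and $a\mathrel{E}u$ follows by minimality.\qed
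\end{proof}

\begin{theorem}\label{thm:lower}
If $\UU$ is not absorbing for $\Gamma$, then consistency is \NC-complete for some basic propositional $\Gamma$-ontology. If $\UU$ is not absorbing for $\Gamma^\neg$, then answering some UCQ mediated by such an ontology is \NC-complete.
\end{theorem}
\begin{proof}
Take a finite language $\Gamma_0$, with $\UU\subseteq\Gamma_0\subseteq\Gamma$, that has no common witness of absorption. If polymorphisms $f$ and $g$ are witnesses for $U$ and $U'$, respectively, then $f(g(\bar x_0),\dots,g(\bar x_k))$, with disjoint tuples $\bar x_i$, is a witness for both. So some single $U\in\UU$ has no witness. Let $\sim$ be undirected connectivity by good edges for this $U$. By (BB) and Lemma~\ref{lem:directions}, $\px\not\sim\py$.

We build a switch from a fresh wire $Z$ and the tables of two ternary polymorphisms $D$ and $D'$. Equality constraints say that their edges are $(W,Z)$ and $(W',Z)$. The closing facts say that $D(u,a,u')$ and $D'(u,a,u')$ lie in $U$, for all $u,u'\in U$ and $a\in A$. The set of opening facts is empty.

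The closing facts make both edges good, which gives (W$_1$). The first and third projections are good and have the edges $(\px,\px)$ and $(\py,\py)$, which gives (W$_2$). For (W$_3$) with $W=\px$ and $W'=\py$, take $Z=\py$ and let $D$ and $D'$ be the second and third projections. The case $W=\py$, $W'=\px$ is symmetric. Lemma~\ref{lem:perm} now proves the first claim.

For the second claim, apply the first to $\Gamma^\neg$. The resulting ontology uses negative relations only in constraints without temporal operators. Remove these constraints. For each of them, say that $(P_1,\dots,P_r)\notin U_1\times\dots\times U_r$, give the query a disjunct $\exists t\,\bigwedge_i U_i(P_i,t)$. This UCQ is certain iff the original ontology is inconsistent with the data.\qed
\end{proof}

The same switch works without time. Use a unary wire $W(x)$, and switches between $W(x)$ and each of $W(y)$, $X$ and $Y$. Closing the switches along the edges of a graph reduces undirected reachability to inconsistency. So, for atemporal ontologies, absorption separates first-order rewritability from \textsc{LogSpace}-hardness.

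\begin{corollary}\label{cor:boolean}
Let $A=\{0,1\}$ and $\UU=\{\{1\}\}$. All atomic queries mediated by $\Gamma$-ontologies are \FOE-rewritable iff the relations of $\Gamma$ are conjunctions of clauses from one of the following classes:
\begin{enumerate}
\item binary clauses;
\item clauses with at most one negative literal;
\item negative clauses, implications $p\to q$ and positive unit clauses.
\end{enumerate}
All UCQs are \FOE-rewritable iff this holds for the third class.
\end{corollary}
\begin{proof}
Absorption for $\{1\}$ is witnessed by the majority operation in the first case, and by $\lor$ in the second. In the third case, with clauses of width at most $k$, it is witnessed by the operation `at least $k$ of the $k+1$ arguments are $1$'.

If $\Gamma$ is in none of the classes, then neither is some finite part $\Gamma_0$. The classes describe the relations preserved by majority, $\lor$ and $x\land(y\lor z)$, respectively. By Post's classification~\cite{Post41}, all polymorphisms of $\Gamma_0$ are then conjunctions of variables, or all are sums modulo $2$ of an odd number of variables. Each such operation returns $0$ on some tuple with a single $0$, so it is not a witness. Finally, $\Gamma^\neg$ contains $\neg p\lor\neg q\lor\neg r$, which rules out the first two classes.\qed
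\end{proof}

\section{Complete Data and Solvable Monoids}\label{sec:complete}

The switch of Theorem~\ref{thm:lower} is opened by the \emph{absence} of facts. We now determine what happens if no facts can be missing, as in a log of sensor readings. Let $\Ont$ be propositional, and declare $m$ of its predicates \emph{observed}. A \emph{complete} data instance gives the value of each observed predicate at each moment of $[0,\ell]$, and says nothing else. It is thus a word over $A^m$.

An operation $e$ of arity $k+1\ge3$ is an \emph{edge operation}~\cite{BIMMVW10} if, for each of the sets
\begin{equation}\label{eq:edge}
J\ =\ \{1,2\},\ \{1,3\},\ \{4\},\ \dots,\ \{k+1\},
\end{equation}
it returns $a$ on every tuple with some value $b$ in the positions of $J$ and $a$ elsewhere. Near-unanimity operations, and $x-y+z$ on abelian groups, give rise to edge operations.

We use two theorems on the variety generated by the algebra of polymorphisms of a finite language $\Gamma$. It is congruence distributive iff $\Gamma$ has a near-unanimity polymorphism~\cite{Barto13}. It is congruence modular iff $\Gamma$ has an edge polymorphism~\cite{BIMMVW10,Barto18}. By \FOM{} we mean $\FO(<)$ with modular counting quantifiers. It defines exactly the regular languages whose syntactic monoids contain only solvable groups, and these languages are in \ACC~\cite{STT95}.

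\begin{theorem}\label{thm:complete}
Let $\Gamma$ be finite, and consider consistency of propositional $\Gamma$-ontologies with complete data.
\begin{enumerate}
\item If $\Gamma$ has a near-unanimity polymorphism, it is always \FOE-definable.
\item If $\Gamma$ has an edge polymorphism but no near-unanimity polymorphism, it is always \FOM-definable, and for some ontology it is not in \AC.
\item If $\Gamma$ has no edge polymorphism, it is \NC-complete for some basic ontology.
\end{enumerate}
\end{theorem}
\begin{proof}
The first claim follows from Theorem~\ref{thm:upper}, with the singletons as $\UU$.

\smallskip
\emph{The upper bound in the second claim.} Let $e$ be an edge polymorphism and $\Lambda$ the alphabet of schedules. Apply (T) to the statement that some interpretation follows the schedule and agrees with the data. For fixed standard tails, we obtain a regular language $L$ over $A^m\times\Lambda$. By Lemma~\ref{lem:schedules}, if $k+1$ words of $L$ have the same $\Lambda$-component, then applying $e$ letterwise to their data components gives a word of $L$.

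Let $\eta$ be the syntactic morphism of $L$, and fix a letter $\theta\in\Lambda$. We show that every group $G$ in the monoid $\eta\bigl((A^m\times\{\theta\})^*\bigr)$ is solvable. Denote its identity by $1$ and its order by $n$. The words representing its elements will be taken over $A^m\times\{\theta\}$.

If $u$ and $v$ represent elements of $G$, then $uvu^{n-1}v^{n-1}$ represents their commutator, and the word $u^nv^n$ of the same length represents $1$. So, for each $g$ in the derived subgroup $G'$, there are words $u_g$ and $v_g$ of equal length representing $g$ and $1$.

Write $g^J$ for the $(k+1)$-tuple with $g$ in the positions of $J$ and $1$ elsewhere. Let $K$ be the group generated by the $g^J$, for $g\in G'$ and $J$ from~\eqref{eq:edge}. We represent $g^J$ by the tuple with $u_g$ in the positions of $J$ and $v_g$ elsewhere; on this tuple, $e$ returns $v_g$. By concatenation, every element of $K$ is represented by $k+1$ words of equal length on which $e$ returns a word representing $1$.

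Now $[g^{\{1,2\}},h^{\{1,3\}}]=[g,h]^{\{1\}}$. So, for every $c\in G''$, the group $K$ contains $c^{\{1\}}$, hence $c^{\{2\}}$ and $c^{\{3\}}$, and hence $(c,\dots,c)$. Since $e$ is idempotent, it follows that, for all $p,s$ in the syntactic monoid,
\begin{equation*}
p\,c\,s\in\eta(L)\quad\text{implies}\quad p\,1\,s\in\eta(L).
\end{equation*}
Applying this with $pc^j$ in place of $p$, for $j=n-1,\dots,1$, and using $c^n=1$, we obtain the converse implication. As the monoid is syntactic, $c=1$. Thus $G''$ is trivial.

Consequently, for each $\theta$ and each element $p$ of the monoid, \FOM{} can say that a given interval of the data, paired with the constant letter $\theta$, is mapped to $p$. To define consistency, we take a disjunction over the standard tails and the letters of a sparse schedule, quantify over its changes, and say that the product of the images of the resulting intervals lies in $\eta(L)$.

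\smallskip
\emph{The lower bound in the second claim.} The variety is congruence modular but not congruence distributive. So the congruence lattice of its free algebra on three generators, which is a subalgebra of a finite power of $A$, contains the five-element diamond. By commutator theory~\cite{FM87}, the top of the diamond is abelian over its bottom $\delta$. Take a class $S$ of the top congruence that is not a $\delta$-class. By idempotence, $S$ is a subalgebra, and $S/\delta$ is abelian and hence affine~\cite{FM87}. The relation $R\subseteq S^4$ given by $w-z+x=w'$ in $S/\delta$ is therefore preserved by all polymorphisms. By~\cite{Geiger68}, it is definable by a conjunction of constraints with auxiliary predicates.

Fix $z,z'\in S$ in different $\delta$-classes, and two distinct values $0,1\in A$. Take the ontology
\begin{equation*}
R(W,z,X,\Rnext W)\ \land\ \bigl(\Lbox(W=z)\lor P=0\bigr)\ \land\ \bigl(\Rbox(W=z)\lor Q=0\bigr),
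\end{equation*}
in which $W$ and $X$ are tuples of predicates, and $X$, $P$ and $Q$ are observed. Given $\ell$ bits, let $X$ be $z'$ at the positions $t<\ell$ of the ones, and $z$ elsewhere. Let $P$ be $1$ at moment $1$, let $Q$ be $1$ at moment $\ell-1$, and let both be $0$ elsewhere. This forces $W=z$ at $0$ and at $\ell$. So the data is consistent iff the number of ones is divisible by the order of $z'-z$ in $S/\delta$. This problem is not in \AC~\cite{FSS84,Smolensky87}.

\smallskip
\emph{The third claim.} We construct a switch for $\Gamma_0=\Gamma$ from the table of a $6$-ary polymorphism $D$, with the constraints
\begin{equation*}
W=D(\px,\py,\px,\px,\py,\py),\quad W'=D(\px,\py,\px,\py,\px,\py),\quad O=D(\px,\px,\py,\py,\py,\py).
\end{equation*}
Only the wire $O$ is observed. The closing facts say that $O=\px$, and the opening facts that $O=\py$. The first two projections give (W$_2$), and the other four give (W$_3$). Let $\sim$ be the equivalence generated by the pairs $(W,W')$ that are possible when $O=\px$. Then (W$_1$) holds, and it remains to show that $\px\not\sim\py$.

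By Gumm's theorem~\cite{Gumm83}, a variety is congruence modular iff its algebras satisfy the following \emph{shifting property}. For congruences with $\beta\cap\gamma\subseteq\alpha$, if $(a,b),(c,d)\in\beta$, $(a,c),(b,d)\in\gamma$ and $(c,d)\in\alpha$, then $(a,b)\in\alpha$.

Take such elements and a polymorphism $D$ with $O=\px$. Put $u=D(a,b,c,c,d,d)$ and $v=D(a,b,c,d,c,d)$, so that $u\mathrel{\alpha}v$. We have $u\mathrel{\gamma}W(a,b)$ and
\begin{equation*}
u\ \mathrel{\beta}\ D(a,a,c,c,c,c)\ =\ a\ \mathrel{\beta}\ W(a,b).
\end{equation*}
Hence $u\mathrel{\alpha}W(a,b)$, and likewise $v\mathrel{\alpha}W'(a,b)$. So $W(a,b)\mathrel{\alpha}W'(a,b)$. Thus $\px\sim\py$ would imply the shifting property, and with it an edge polymorphism. Lemma~\ref{lem:perm} completes the proof.\qed
\end{proof}

The last switch is related to the pentagons by which Bova, Chen and Valeriote~\cite{BCV13} derive hardness from non-modularity. Two-variable conditions for modularity go back to Nation~\cite{Nation74}.

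\section{Near-Unanimity and Arithmetic Progressions}\label{sec:trees}

Theorem~\ref{thm:upper} gives no useful bound on the size of rewritings, and its appeal to automata is confined to one temporal dimension. For binary clauses, an inconsistency is explained by a path of implications, whose possible lengths form few arithmetic progressions~\cite{AKRZ13}. We show that, for near-unanimity languages, trees with boundedly many leaves play the same role.

Fix a finite $\Gamma$ with a near-unanimity polymorphism $f$ of arity $k+1$, and let $\UU$ consist of the singletons. Let $\Ont$ be a basic propositional ontology over $\Z^d$: its terms may use next- and previous-time operators along each axis, and its constraints hold at all points. Facts now have timestamps in $\N^d$. An atomic query is answered by adding one fact and checking consistency, so we only discuss consistency. We may assume that $\Ont$ has a model.

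The \emph{network} of $\Ont$ has a node $(p,z)$ for each $z\in\Z^d$ and each \emph{sort} $p$, which is a predicate or a constraint of $\Ont$. The domain $D_p$ of this node is the set of values, or tuples of values, that $p$ takes at $z$ in the models of $\Ont$. It is closed under $f$, and does not depend on $z$ because models can be shifted. A constraint node is joined to the node of its $i$th term by an edge, which requires the $i$th component of the tuple to equal the value of the term. The solutions of the network are the models of $\Ont$. Thus
\begin{description}
\item[(N)] every value in the domain of a node extends to a solution of the network.
\end{description}

A \emph{pattern} is a finite forest together with a map of its vertices and edges to nodes and edges of the network that preserves incidence. A \emph{solution} of a pattern assigns to its vertices values from the corresponding domains that satisfy its edges. The solution \emph{respects} $\Dat$ if each vertex obeys all the facts about its node.

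We need the following theorem of Barto, Kozik and Willard~\cite{BKW12}. Our use of it is close to the arguments on local consistency in~\cite{BKW12,Kozik21}.
\begin{description}
\item[(BKW)] Let $B$ be a finite set with an idempotent operation $f$, and let $R'\subseteq R\subseteq B^m$ be closed under $f$. Suppose that $R'$ projects onto $B$ in each coordinate, that $R$ contains all constant tuples, and that $f$ witnesses absorption for $R'$ within $R$. Then $R'$ contains a constant tuple.
\end{description}

\begin{lemma}[trees suffice]\label{lem:trees}
If every pattern has a solution respecting $\Dat$, then $\Dat$ is consistent with $\Ont$.
\end{lemma}
\begin{proof}
Allow facts about constraint nodes as well. We show that, for any node $v$, a fact fixing the value of $v$ can be added without losing the hypothesis. If we do this for all nodes in turn, then the one-edge patterns show that the chosen values solve the network.

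For a node $u$, let $B_u$ be the set of values $a$ such that every rooted tree pattern with root over $u$ has a respecting solution with $a$ at the root. Trees can be glued at their roots and domains are finite. So $B_u$ is exactly the set of root values of the respecting solutions of a single tree $T_u$. In particular, it is non-empty and closed under $f$. Moreover, for any edge between $u$ and $u'$, each value in $B_u$ is compatible with some value in $B_{u'}$: consider that edge with $T_{u'}$ attached.

Take a pattern whose vertices over $v$ are $v_1,\dots,v_m$, with $m\ge1$. Attach a copy of $T_u$ to each of its vertices, $u$ being the node of that vertex. Let $R$ be the set of tuples in $B_v^m$ that occur on $v_1,\dots,v_m$ in solutions of the enlarged pattern, and let $R'$ be the set of those that occur in respecting solutions. Both are closed under $f$.

By the previous paragraph, any value in $B_v$ at any $v_i$ extends along the forest, and then into the attached trees. So $R'$ projects onto $B_v$ in each coordinate. By (N), $R$ contains all constant tuples. If $f$ is applied to solutions of which at most one is not respecting, the result is respecting, because $f$ is a near-unanimity operation. By (BKW), the pattern has a respecting solution with the same value $a\in B_v$ at all the $v_i$.

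Since $B_v$ is finite and disjoint unions of patterns are patterns, one value $a$ works for all patterns. We add the fact that $v$ has the value $a$.\qed
\end{proof}

\begin{theorem}\label{thm:trees}
Let $\Gamma$ be a fixed finite language with a near-unanimity polymorphism, let $\UU$ consist of the singletons, and let $\Ont$ be a basic propositional $\Gamma$-ontology over $\Z^d$.
\begin{enumerate}
\item Inconsistency with $\Ont$ is expressed by an existential first-order formula whose numerical predicates are definable in Presburger arithmetic. In particular, it is in \AC.
\item If $d=1$, it has an \FOE-rewriting of size polynomial in $|\Ont|$.
\end{enumerate}
\end{theorem}
\begin{proof}
A model of $\Dat$ gives a respecting solution of every pattern. So, by Lemma~\ref{lem:trees}, $\Dat$ is inconsistent iff some tree pattern has no respecting solution. The solutions of a tree are closed under $f$. By the argument of Lemma~\ref{lem:helly}, some set of at most $k$ requirements, each imposing one fact on one vertex, is then already unsatisfiable. Call these vertices \emph{marked}. By (N), a solution of a subtree extends to the whole tree, so we may keep only the subtree spanned by the marked vertices. It consists of at most $2k$ marked or branching vertices, joined by fewer than $2k$ paths.

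A path from sort $p$ to sort $p'$ defines a relation $\rho\subseteq D_p\times D_{p'}$ between the values at its ends. Whether the requirements can be met depends only on the \emph{skeleton} of the tree: its shape, the sorts of its marked and branching vertices, the required values, and the relations $\rho$ of its paths. As $\Gamma$ is fixed, the domains have bounded size, and there are $|\Ont|^{O(k)}$ skeletons.

Let $Z(p,p',\rho)\subseteq\Z^d$ be the set of displacements of the paths from sort $p$ to sort $p'$ that define $\rho$. These paths are read by a finite automaton that remembers the current sort and the relation defined so far. By Parikh's theorem~\cite{Parikh66}, $Z(p,p',\rho)$ is semilinear. Inconsistency is now a disjunction, over the unsatisfiable skeletons, of statements
\begin{equation}\label{eq:skeleton}
\exists\bar z\ \Bigl(\text{the required facts are in }\Dat\ \ \land\ \bigwedge\nolimits_{\text{paths }(i,j)} z_j-z_i\in Z(p_i,p_j,\rho_{ij})\Bigr).
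\end{equation}
The positions of the unmarked vertices range over $\Z^d$. Quantifying them out leaves a Presburger-definable relation on the timestamps of the facts. This proves the first claim.

Let $d=1$. If we split displacements into steps $+1$ and $-1$, the automaton has polynomial size and a two-letter alphabet. By~\cite{KT10}, its Parikh image is a union of polynomially many linear sets, each with at most two periods and with polynomially bounded entries. So $Z(p,p',\rho)$ is a union of polynomially many sets $c+b_1\N+b_2\N$ with polynomially bounded integers $c,b_1,b_2$.

If $b_1b_2<0$, such a set is $c+\gcd(b_1,b_2)\Z$. If $b_1b_2>0$, it is the union of the progressions $c+jb_2+b_1\N$ for $0\le j<|b_1|$. If $b_1b_2=0$, it is a single progression. Thus, at a polynomial cost, we may assume that each set in~\eqref{eq:skeleton} is one progression $c+b\N$ with $b\in\Z$.

Let $M$ be the product of the non-zero $|b|$ in one such statement. It has fewer than $2k$ factors, so it is polynomially bounded. Split into cases according to the residues of the $z_i$ modulo $M$. What remains is a system of difference bounds on the quotients $\lfloor z_i/M\rfloor$. Each unmarked variable is eliminated by comparing its lower bounds with its upper bounds, which is exact over $\Z$. After at most $2k$ eliminations, we are left with congruences and boundedly many inequalities $t-t'\le c$ between timestamps, with polynomially bounded $c$. These have polynomial-size definitions in \FOE.\qed
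\end{proof}

If $\Gamma$ has no near-unanimity polymorphism, then Theorem~\ref{thm:lower}, applied along one axis, gives \NC-hardness. So, when facts may assert any value, near-unanimity is the exact condition for basic propositional ontologies to be in \AC{} in every dimension.

\section{Conclusion}

We have characterised the forms of clauses that guarantee first-order rewritability of temporal queries. Absorption is the criterion for atomic queries and, once negative relations are added, for UCQs. There is no intermediate case: a language either admits rewritings of all its queries or contains an \NC-complete one. An intermediate case, \ACC, appears when the data is complete. Among Boolean languages with positive facts, the core fragment with arbitrary negative clauses is the largest one for which all UCQs are rewritable.

The ontologies considered here have no existential quantifiers over individuals, and apply $\Box$ and $\Diamond$ only to sentences. Our upper bounds therefore do not subsume those for temporal \textsl{DL-Lite}~\cite{JAIR22}, or those for queries with universal temporal quantifiers~\cite{AIJ21}. The lower bounds apply to every language that includes the corresponding basic ontologies. Extending the classification to existential axioms would require control over the timestamps at which $k$ facts clash through anonymous individuals, and we leave this open.

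\end{document}
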